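# Leader Contributor Reachability in Time $D^L$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the fine-grained complexity of Leader Contributor Reachability (LCR) in terms of the number $L$ of leader states and the size $D$ of the data domain. The problem asks whether a leader thread can reach an unsafe state when it shares a memory cell with arbitrarily many identical contributors. Chini, Meyer, and Saivasan solved it in time $O^*((L(D+1))^{LD}\cdot D^D)$, and later in time $O^*((L+D)^{O(L+D)})$.

We give an algorithm that runs in time $O^*(D^L)$ and polynomial space. It rests on a new kind of witness that spends one digit in base $D$ per leader state.

The exponent is tied to circuit satisfiability. For every $\gamma\in(0,1]$, LCR can be solved in time $O^*(D^{\gamma L})$ if and only if satisfiability of Boolean circuits with $n$ inputs can be decided in time $O^*(2^{\gamma n})$. We also show that LCR parameterized by $L$ alone is W[P]-complete.

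## 1 Introduction

We consider safety verification for programs in which one leader and an unbounded number of identical contributors communicate through a shared memory cell [6, 4]. For finite-state threads, this problem (LCR) is NP-complete [4]. A fine-grained analysis asks how the cost depends on the individual parts of the input: the number $L$ of leader states, the number $D$ of memory values, and the number $C$ of contributor states.

Chini, Meyer, and Saivasan [2] showed that LCR is fixed-parameter tractable in $D$ and $L$, with runtime $O^*((L(D+1))^{LD}\cdot D^D)$. In [3], they reduced this to $O^*((L+D)^{O(L+D)})$, which to our knowledge is the best bound so far. Both algorithms enumerate the order in which contributors write values for the first time, and the order in which the leader visits its states. The first enumeration makes the bounds exponential in $D$ even for a fixed leader. The second contributes $L\log L$ to the exponent.

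Our algorithm avoids both costs and runs in time $D^L\cdot(LC)^{O(1)}$. The order of first writes is computed by saturation. The order of leader states is more delicate, because first writes unlock transitions of the leader and thereby change its control-flow graph. Our main observation is that unlocking pays for itself. Once the contributors can write a value, the leader gains nothing from writing it. This frees a symbol in the description of the run, and one symbol is enough to describe the effect of the new transitions on the order.

The new exponent $L\log D$ is $o((L+D)\log(L+D))$ whenever $L=o(D)$ or $\log D=o(\log L)$. In particular, LCR takes polynomial time for every fixed $L$.

We then show that any constant-factor improvement of the exponent is *equivalent* to the same improvement for satisfiability of general Boolean circuits. The equivalence is unconditional. It needs the precise size of our witnesses, since a constant-factor loss in their length would break it. The same tools classify the parameterization by $L$ alone. The table compares the results.

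| | [2] | [3] | This paper |
|---|---|---|---|
| LCR$(D,L)$, time in $O^*$ | $(L(D+1))^{LD}D^D$ | $(L+D)^{O(L+D)}$ | $D^L$ |
| Optimality | gap to the ETH bound | under ETH, as a function of $L+D$ | equivalent to Circuit-SETH |
| LCR$(L)$ | W[1]-hard | | in XP, W[P]-complete |

The main text gives the constructions. Full proofs are in the appendix.

#### Related work

The model is due to Hague [6]. Esparza, Ganty, and Majumdar [4] proved NP-completeness. They use first writes and the Copycat Lemma, by which a value written once by a contributor can be supplied forever. From [2] we take the representation of the contributors by a set of states, the scheme of enumerating witness candidates, and the idea of factoring the leader into strongly connected components. The component-based algorithm of [2] still carries the factor $D^D$. Loop-free witnesses are the basis of the dynamic programming in [3]. The new ingredients here are the stabilization procedure and the encoding of runs by blocks over a shrinking alphabet.

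The lower bounds for LCR$(D,L)$ in [2, 3] assume the Exponential Time Hypothesis (ETH). Refutations of ETH were announced in October 2026; see [8, 9] for accounts. Our results depend on neither ETH nor its refutation. The hypothesis that CNF formulas of unbounded width admit no $O^*(2^{(1-\varepsilon)n})$-time satisfiability algorithm remains open [8], and it implies the circuit hypothesis that we use.

Lampis [7] proved several problems equivalent to this circuit hypothesis, including weighted circuit satisfiability. Our reduction uses the standard grouping of variables [1, 10], and it employs separator symbols as the reductions of [2] do.

## 2 Preliminaries

#### Programs

A program is a tuple $\mathcal A=(\mathcal D,a^0,(P_L,P_C))$ with a finite domain $\mathcal D$ and an initial value $a^0\in\mathcal D$. The leader $P_L$ and the contributor $P_C$ are finite automata with state sets $Q_L,Q_C$ and initial states $q_L^0,q_C^0$. Each transition is labeled by a write $!a$, a read $?a$, or $\varepsilon$, where $a\in\mathcal D$. We put $D=|\mathcal D|$, $L=|Q_L|$, and $C=|Q_C|$.

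In $\mathcal A^t$, the leader and $t$ copies of the contributor interleave their transitions. All threads start in their initial states, and the memory holds $a^0$. A write $!a$ sets the memory to $a$. A read $?a$ is enabled only if the memory holds $a$.

In a directed graph, $q$ *reaches* $q'$ if there is a possibly empty path from $q$ to $q'$. States and values carry fixed orders, which resolve all choices in our procedures.

#### Fixed-Parameter Tractability

The notation $O^*$ hides a polynomial in the input size. Algorithms are deterministic and run on a random access machine. A parameterized problem is in XP if it can be solved in time $|x|^{f(k)}$, where $x$ is the input, $k$ the parameter, and $f$ is computable.

Circuit-SAT asks whether a Boolean circuit with $n$ inputs has a satisfying assignment. *Circuit-SETH* states that it cannot be solved in time $O^*(2^{\gamma n})$ for any $\gamma<1$.

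*Weighted Circuit-SAT* asks for a satisfying assignment with exactly $k$ ones, where $k$ is the parameter. This problem is W[P]-complete. A problem is in W[P] if and only if a nondeterministic Turing machine decides it in time $f(k)|x|^{O(1)}$ with at most $g(k)\log|x|$ nondeterministic steps, for computable $f$ and $g$ [5, Chapter 3].

## 3 Leader Contributor Reachability

The problem is defined as follows.

> **Leader Contributor Reachability (LCR)**
>
> **Input:** A program $\mathcal A$ and a set $F\subseteq Q_L$ of unsafe states.
>
> **Question:** Does some $\mathcal A^t$ have a computation that takes the leader to $F$?

We use one result of [2]. Let $\mathcal G$ be the graph on triples $(q,b,X)\in Q_L\times\mathcal D\times 2^{Q_C}$ with the following edges out of $(q,b,X)$.

- A leader transition from $q$ to $q'$ leads to $(q',a,X)$ if its label is $!a$. It leads to $(q',b,X)$ if its label is $?b$ or $\varepsilon$.
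- A contributor transition from $p\in X$ to $p'$ leads to $(q,a,X\cup\{p'\})$ if its label is $!a$. It leads to $(q,b,X\cup\{p'\})$ if its label is $?b$ or $\varepsilon$.

**Lemma 1** ([2, Section 3.2]). *An instance is positive if and only if $(q_L^0,a^0,\{q_C^0\})$ reaches in $\mathcal G$ a triple whose leader state is in $F$.*

### 3.1 Parameterization by Memory and Leader

We first present the algorithm and then relate its exponent to Circuit-SAT.

#### Upper Bound

The algorithm enumerates $L^3D^{L-2}$ witness candidates and tests each in time $D^2(LC)^{O(1)}$. This gives our main result.

**Theorem 2.** *LCR can be solved in time $D^L\cdot(LC)^{O(1)}$ and polynomial space.*

If $F=\emptyset$, $L=1$, or $D=1$, the problem is reachability in the graph of $P_L$. We exclude these cases. We also normalize the leader.

- **(N1)** Unsafe states have no outgoing transitions.
- **(N2)** If $q\xrightarrow{!a}q'$ is a transition and a path labeled by $?a$ and $\varepsilon$ leads from $q'$ to $q''$, then $q\xrightarrow{!a}q''$ is a transition.

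Deleting and then adding transitions achieves both in time $D\cdot L^{O(1)}$, without changing the answer or the parameters.

We reach the witnesses in three steps. We remove the memory value from the configurations, arrange the remaining choices in a tree, and encode the paths of that tree.

**Removing the memory.** For $X\subseteq Q_C$, let $\mathrm{Av}(X)$ be the set of *available* values, those $a$ for which a transition $!a$ leaves a state of $X$. The set $X$ is *closed* if it contains the target of every transition that starts in $X$ and is a write, an $\varepsilon$-transition, or a read of a value in $\mathrm{Av}(X)$. Intersections of closed sets are closed.

Let $X_a$ be the set of states reachable from $X$ by $?a$- and $\varepsilon$-transitions. We define $X\cdot a$ as the least closed superset of $X_a$. It describes the effect of the leader writing $a$. The map $X\mapsto X\cdot a$ is monotone, and $X\subseteq X\cdot a$.

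A *pair* $(q,S)$ consists of a leader state $q$ and a set $S$ of the form $X\cdot a$. Pairs have the following *moves*:

$$
\begin{aligned}
(q,S)&\Rightarrow(q',S\cdot a)&&\text{if } q\xrightarrow{!a}q',\\
(q,S)&\Rightarrow(q',S)&&\text{if } q\xrightarrow{\varepsilon}q', \text{ or if } q\xrightarrow{?a}q' \text{ with } a\in\mathrm{Av}(S).
\end{aligned}
$$

A pair is *winning* if some sequence of moves from it takes the leader to $F$. Let $S^{\rm in}=\{q_C^0\}\cdot a^0$. Let $I$ be the set of states reachable from $q_L^0$ by $?a^0$- and $\varepsilon$-transitions.

**Lemma 3.** *An instance is positive if and only if $(q,S^{\rm in})$ is winning for some $q\in I$.*

**The search tree.** Let $G_S$ be the graph on $Q_L$ whose edges are the writes, the $\varepsilon$-transitions, and the reads of values in $\mathrm{Av}(S)$. It depends only on $\mathrm{Av}(S)$ and grows with $S$. Let $K(q,S)$ be the strongly connected component of $q$ in $G_S$.

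If the leader can enlarge $S$ and then come back, it loses nothing by doing so. We perform simple detours of this kind greedily. Let $\mathrm{Loop}_r(S)$ be the set obtained by repeating $S:=S\cdot b$ for the self-loops $r\xrightarrow{!b}r$ until none of them changes the set.

An *excursion* of $(q,S)$ is a move $(p,S)\Rightarrow(r,S')$ with $p\in K(q,S)$ such that $r$ reaches $q$ in $G_T$, where $T=\mathrm{Loop}_r(S')$. We call $T$ its *result*. The pair $(q,S)$ is *stable* if every excursion has result $S$.

The stable pair $\mathrm{Stab}(q,S)$ is obtained by replacing $S$ with the result $T\ne S$ of an excursion for as long as possible. There are at most $C$ replacements, and the state $q$ stays the same.

Stable pairs are the *nodes* of the search. For a node $v=(q_v,S_v)$, we write $G_v=G_{S_v}$ and $K_v=K(q_v,S_v)$. The node is *accepting* if $q_v$ reaches $F$ in $G_v$. Progress is measured by the set

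$$U_v=\{u\in Q_L\setminus F \mid u \text{ does not reach } q_v \text{ in } G_v\}.$$

**Definition 4.** Let $v=(q,S)$ be a non-accepting node, and let $r\notin K_v$ have an incoming edge from $K_v$ in $G_v$. Let $a_1<\dots<a_h$ be the values $a$ such that $S\cdot a\neq S$ and a transition $!a$ leads from $K_v$ to $r$. Put $S^{(c)}=S\cdot a_c$ for $c\in[1..h]$. If $h=0$, put $S^{(1)}=S$. The *children* of $v$ at $r$ are

$$v[r,c]=\mathrm{Stab}\big(r,\mathrm{Loop}_r(S^{(c)})\big),\qquad 1\le c\le\max(1,h).$$

We call $c$ the *index* of the child. Accepting nodes have no children.

An *accepting path* is a sequence $v_0,\dots,v_k$ with $v_i=v_{i-1}[q_i,c_i]$ in which $v_k$ is accepting. Along such a path, we write $q_i,S_i,G_i,K_i,U_i$ for the data of $v_i$.

**Lemma 5.** *An instance is positive if and only if an accepting path starts in $\mathrm{Stab}(q,S^{\rm in})$ for some $q\in I$.*

The encoding needs only three properties of these paths. The third is the reason for stabilizing.

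**Lemma 6.** *On an accepting path, the following hold for each $i\in[1..k]$.*

1. *$S_{i-1}\subseteq S_i$, $q_i\in U_{i-1}$, and $U_i\subseteq U_{i-1}\setminus\{q_i\}$. Moreover, $q_{i-1}$ reaches $q_i$ in $G_{i-1}$.*
2. *$c_i\le D-\max(1,|\mathrm{Av}(S_{i-1})|)$. If no write leads from $K_{i-1}$ to $q_i$, then $c_i=1$.*
3. *If $K_i\ne\{q_i\}$, then $K_i\cap U_{i-1}$ contains a state other than $q_i$.*

**Encoding paths.** Listing all $(q_i,c_i)$ would give about $(LD)^L$ candidates. To remove the factor $L^L$, we cut a path into blocks within which the order of the states is forced.

The *first block* of an accepting path with $k\ge1$ is $q_1,\dots,q_j$, where $j\le k$ is maximal such that $q_i$ reaches $q_{i+1}$ in the initial graph $G_0$ for all $1\le i<j$.

For a node $v$ and $e\in U_v$, let $\mathrm{List}(v,e)=u_1,\dots,u_\ell$ enumerate the states of $U_v$ that reach $e$ in $G_v$. We sort them along a topological order of the strongly connected components of $G_v$, with $u_\ell=e$. Thus $u$ precedes $u'$ whenever $u$ reaches $u'$ but not conversely.

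A word $\sigma$ of $\ell-1$ digits selects states from this list. The digit $0$ skips a state. Any other digit selects the state and gives the index for the step that follows it. Formally, let $t_1<\dots<t_{j-1}$ be the positions of the nonzero digits, and let $t_j=\ell$. Given an index $c$ for the first step, we define

$$\mathrm{Follow}(v,e,c,\sigma)=v[u_{t_1},c]\,[u_{t_2},\sigma_{t_1}]\cdots[u_{t_j},\sigma_{t_{j-1}}].$$

The value is undefined if one of these children does not exist.

The first index of the *next* block has no place in $\sigma$ yet. We designate two *spare positions* for it, which depend only on $v$ and $e$. If $\ell=1$, both are undefined. Otherwise $z_0=\ell-1$, and $z_1$ is the least $t<\ell-1$ such that $u_t$ does not reach $u_{\ell-1}$ in $G_v$. If there is no such $t$, then $z_1$ is undefined.

The next lemma shows that the missing index either fits into a spare position, or is known, or is paid for by an additional state.

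**Lemma 7.** *Let $q_1,\dots,q_j$ be the first block of an accepting path $v_0,\dots,v_k$, and let $\ell$ be the length of $\mathrm{List}(v_0,q_j)$. Then $|U_j|\le|U_0|-\ell$, and there is a word $\sigma\in\{0,c_2,\dots,c_j\}^{\ell-1}$ with $\mathrm{Follow}(v_0,q_j,c_1,\sigma)=v_j$.*

*If $j<k$, then $|\mathrm{Av}(S_j)|>|\mathrm{Av}(S_0)|$, and there is a bit $\beta$ for which one of the following holds.*

- *(a) $z_\beta$ is defined and $\sigma_{z_\beta}=0$.*
- *(b) $z_\beta$ is undefined, $|K_j|=1$, and $c_{j+1}=1$.*
- *(c) $z_\beta$ is undefined, $|K_j|>1$, and $|U_j|\le|U_0|-\ell-1$.*

Since a new value has become available, the rest of the path can be written over a smaller alphabet. The saving covers both $\beta$ and the last state of the next block. Indeed, for $x\ge2$ and $m\ge1$, expanding $((x-1)\pm1)^m$ gives

$$2m(x-1)^{m-1}\le x^m-(x-2)^m\le x^m .$$

Matching lexicographic ranks therefore defines an injection

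$$\mathrm{pack}_x:\{0,1\}\times[1..m]\times[0..x-2]^{m-1}\longrightarrow[0..x-1]^m .$$

It can be inverted in polynomial time by radix conversion.

The following procedure reads a word $\tau$ over $[0..x-1]$ block by block. It rejects whenever an operation is undefined, except for the test in Step 2.

> **Decode$(v,e,c,x,\tau)$**
>
> 1. Compute $\mathrm{List}(v,e)$, its length $\ell$, and whichever of $z_0,z_1$ exist. Split $\tau=\sigma\pi$ with $|\sigma|=\ell-1$.
> 2. If $\mathrm{Follow}(v,e,c,\sigma)$ is defined and accepting, accept.
> 3. Let $(\beta,i,\tau')=\mathrm{pack}_x^{-1}(\pi)$.
> 4. If $z_\beta$ is defined, set $c':=\sigma_{z_\beta}$ and then $\sigma_{z_\beta}:=0$.
> 5. Let $w=\mathrm{Follow}(v,e,c,\sigma)$.
> 6. If $z_\beta$ is undefined and $|K_w|=1$, set $c':=1$. If $z_\beta$ is undefined and $|K_w|>1$, remove the first digit of $\tau'$ and call it $c'$.
> 7. Let $e'$ be the $i$-th state of $U_w$. Run Decode$(w,e',c',x-1,\tau')$.

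The procedure terminates because $\tau'$ is shorter than $\tau$.

**Lemma 8.** *Let $v_0,\dots,v_k$ be an accepting path with $k\ge1$. Let $n\ge|U_0|$ and $x\ge D+1-|\mathrm{Av}(S_0)|$. Then Decode$(v_0,e,c_1,x,\tau)$ accepts for some $e\in U_0$ and $\tau\in[0..x-1]^{n-1}$.*

If no value is available initially, the lemma requires $x=D+1$. To obtain base $D$, a witness names the last states of the first two blocks explicitly.

**Definition 9.** The set of *witness candidates* is $\mathcal E=Q_L^3\times[0..D-1]^{L-2}$. A candidate $(q,e,e',\tau)$ is *valid* if $q\in I$ and the node $v=\mathrm{Stab}(q,S^{\rm in})$ is accepting or satisfies both of the following conditions.

1. We have $e\in U_v$ and $\tau=c\,\sigma\,\pi$, where $c$ is a digit, $|\sigma|=|\mathrm{List}(v,e)|-1$, and $w=\mathrm{Follow}(v,e,c,\sigma)$ is defined.
2. The node $w$ is accepting, or $\pi=c'\tau'$ for a digit $c'$ and Decode$(w,e',c',D,\tau')$ accepts.

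**Example 10.** Take the values $a^0<a<b<f<g$, the set $F=\{q_4\}$, and the leader

$$q_0\xrightarrow{!a,\ !b}q_1\xrightarrow{?f}q_2\xrightarrow{!a,\ !b}q_3\xrightarrow{?g}q_4 .$$

The contributor has the transitions $p_0\xrightarrow{?a}p_1$ and $p_0\xrightarrow{?b}p_2\xrightarrow{!f}p_3\xrightarrow{?a}p_4\xrightarrow{!g}p_4$.

At $v_0=(q_0,\{p_0\})$, both $a$ and $b$ enlarge the set. Choosing $b$ gives $v_1=v_0[q_1,2]=(q_1,\{p_0,p_2,p_3\})$, where $f$ is available. The path continues with $v_2=v_1[q_2,1]$ and the accepting node $v_3=v_2[q_3,1]$.

The edge from $q_1$ to $q_2$ is missing in $G_0$, so the blocks are $q_1$ and $q_2,q_3$. The corresponding valid candidate is $(q_0,q_1,q_3,211)$.

**Lemma 11.** *An instance is positive if and only if $\mathcal E$ contains a valid candidate.*

**Lemma 12.** *Validity can be decided in time $D^2\cdot(LC)^{O(1)}$.*

Testing the $L^3D^{L-2}$ candidates one after the other proves Theorem 2.

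#### Lower Bound

Improving the exponent of Theorem 2 is the same task as beating exhaustive search for circuits.

**Theorem 13.** *Let $\gamma\in(0,1]$. LCR can be solved in time $O^*(D^{\gamma L})$ if and only if Circuit-SAT can be solved in time $O^*(2^{\gamma n})$. In particular, Circuit-SETH holds if and only if LCR has no $O^*(D^{(1-\varepsilon)L})$-time algorithm for any $\varepsilon>0$.*

One direction turns the validity test into a circuit. The other needs a reduction that loses nothing in the exponent. In that reduction, the leader writes an assignment, almost $\log_2D$ bits per state, and the contributors evaluate the circuit gate by gate.

**Lemma 14.** *Given a circuit of size $s\ge2$ with $n$ inputs, one can construct in polynomial time an LCR instance that is positive if and only if the circuit is satisfiable. It satisfies $D^L\le2^ns^{O(1)}$ and $L\le\lceil n/\log_2s\rceil+2$.*

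*Proof of Theorem 13.* By Lemma 14, an $O^*(D^{\gamma L})$-time algorithm for LCR decides Circuit-SAT in time $2^{\gamma n}s^{O(1)}$.

Conversely, take an LCR instance and number its candidates by words of $n=\lceil\log_2|\mathcal E|\rceil$ bits. By Lemma 12, one can decide in polynomial time whether a word is the number of a valid candidate. The standard translation of algorithms into circuits, with the instance hardwired, yields in polynomial time a circuit with these $n$ inputs. By Lemma 11, it is satisfiable exactly if the instance is positive. Since $2^n\le2L^3D^L$, an $O^*(2^{\gamma n})$-time algorithm decides this in time $O^*(D^{\gamma L})$. ∎

### 3.2 Intractability

Theorem 2 places LCR$(L)$ in XP. The problem was shown to be W[1]-hard in [2]. We determine its exact class.

**Proposition 15.** *LCR$(L)$ is W[P]-complete.*

Membership holds because a candidate has only $O(L\log D)$ bits. Hardness follows from Lemma 14, applied to a circuit whose inputs name $k$ positions in binary. Appendix B has the details.

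## 4 Conclusion

We solved LCR in time $O^*(D^L)$ and polynomial space, improving on $O^*((L+D)^{O(L+D)})$. The gain comes from a trade-off: each value that becomes available may give the leader new transitions, but it also removes one useful write. The resulting witnesses are short enough to show that LCR and Circuit-SAT have the same optimal exponent, and that LCR$(L)$ is W[P]-complete.

Two questions remain. The hard instances of Lemma 14 have a domain much larger than the leader, so Theorem 13 leaves room for faster algorithms restricted to small domains. We also have not treated liveness, and it would be interesting to know whether the bound of [3] for that problem drops to $O^*(D^L)$ as well.

## A Proofs for Section 3.1

### Proof of Lemma 3

We translate between moves and paths of $\mathcal G$, and apply Lemma 1.

*From moves to paths.* We first show that $(q,a,X)$ reaches $(q,b,X\cdot a)$ in $\mathcal G$ for some $b$. Contributor transitions labeled $?a$ and $\varepsilon$ lead to the set $X_a$. As long as the current set $Y$ is not closed, we execute a transition that violates closedness. If it reads a value of $\mathrm{Av}(Y)$, we first execute a write of that value from $Y$. All added states lie in the closed set $X\cdot a$, so the process ends exactly there.

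Hence, for $q\in I$, some triple $(q,b,S^{\rm in})$ is reachable from the initial triple. Moreover, every move from $(q,S)$ can be simulated from any triple $(q,b,S)$:

- A write is followed by the process above.
- An $\varepsilon$-transition is copied.
- A read of $a\in\mathrm{Av}(S)$ is preceded by a contributor write of $a$, which leaves the closed set $S$ unchanged.

So if $(q,S^{\rm in})$ is winning, the instance is positive.

*From paths to moves.* Take a path of $\mathcal G$ from the initial triple and cut it before each write. We claim that if a segment ends in $(q,b,X)$, then a pair $(q,S)$ with $X\subseteq S$ is reachable by moves from $I\times\{S^{\rm in}\}$.

The first, possibly empty, segment uses only $?a^0$ and $\varepsilon$. It ends with $q\in I$ and $X\subseteq S^{\rm in}$.

Every later segment consists of a write $!a$ followed by transitions $?a$ and $\varepsilon$. Suppose it takes the leader from $q$ to $q'$, and let $(q,S)$ be the pair obtained so far.

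- If the leader performs the write, (N2) gives the move $(q,S)\Rightarrow(q',S\cdot a)$. The contributor states stay within $S_a\subseteq S\cdot a$.
- If a contributor performs the write, then $a\in\mathrm{Av}(S)$. The contributor states stay within the closed set $S$, and each leader transition in the segment is a move that keeps $S$.

This proves the claim. Applying it to a path that ends with the leader in $F$ proves the lemma. ∎

### Proof of Lemma 5

Moves only enlarge the set of a pair, and both $\mathrm{Av}(S)$ and $S\cdot a$ are monotone in $S$. This gives two facts about pairs.

- **(F1)** If $(q,S)$ is winning and $S\subseteq T$, then $(q,T)$ is winning.
- **(F2)** If $q$ reaches $q'$ in $G_S$ and $(q',S)$ is winning, then $(q,S)$ is winning.

For (F1), repeat the same leader transitions. For (F2), follow the path to a pair $(q',S')$ with $S\subseteq S'$, and apply (F1).

Consider an excursion $(p,S)\Rightarrow(r,S')$ of $(q,S)$ with result $T$. If $(q,S)$ is winning, so is $(q,T)$ by (F1). Conversely, let $(q,T)$ be winning. Then $(r,T)$ is winning by (F2). Since $(p,S)\Rightarrow^*(r,T)$, the pair $(p,S)$ is winning, and so is $(q,S)$ by (F2). Hence $(q,S)$ is winning if and only if $\mathrm{Stab}(q,S)$ is.

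Accepting nodes are winning by (F2). We show that a non-accepting node $v=(q,S)$ is winning if and only if it has a winning child.

Let $v[r,c]$ be winning. Then $(r,\mathrm{Loop}_r(S^{(c)}))$ is winning. This pair is reachable by moves from $(p,S)$ for some $p\in K_v$. By (F2), $v$ is winning.

Let $v$ be winning. Since $K_v\cap F=\emptyset$, a winning sequence of moves leaves $K_v$. A move from $(p,S)$ that starts and ends in $K_v$ is an excursion, so by stability it keeps $S$. The first move that leaves $K_v$ thus has the form $(p,S)\Rightarrow(r,S')$, and $(r,S')$ is winning. Either $S'=S$, or $S'$ is one of the sets $S^{(c)}$. In both cases $S'\subseteq S^{(c)}$ for some $c$, and $v[r,c]$ is winning by (F1).

Finally, let $w=v[r,c]$ be any child. The state $q_v$ reaches $r$ in $G_v$. Since $v$ is not accepting and $r\notin K_v$, we have $r\in U_v$. Every state that reaches $q_v$ in $G_v$ reaches $r$ in $G_w\supseteq G_v$. Therefore

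$$r\in U_v\quad\text{and}\quad U_w\subseteq U_v\setminus\{r\}.\tag{1}$$

By induction on $|U_v|$, a node is winning if and only if an accepting path starts in it. Lemma 3 completes the proof. ∎

### Proof of Lemma 6

*Part 1* follows from Definition 4 and (1).

*Part 2.* Let $S=X\cdot a$ be the set of a pair. We claim that at least $\max(1,|\mathrm{Av}(S)|)$ values $b$ satisfy $S\cdot b=S$. Every $b\in\mathrm{Av}(S)$ does, because $S$ is closed. If $\mathrm{Av}(S)=\emptyset$, no write leaves a state of $X_a\subseteq S$, so $X_a$ is already closed. Then $S=X_a$, and hence $S\cdot a=S$.

By Definition 4, it follows that

$$c_i\le\max\big(1,\ D-\max(1,|\mathrm{Av}(S_{i-1})|)\big).$$

Suppose $\mathrm{Av}(S_{i-1})=\mathcal D$. Then $G_{k-1}=G_k$. In this graph $q_{k-1}$ reaches $q_k$, which reaches $F$. So $v_{k-1}$ is accepting, although it has a child. This contradiction shows $|\mathrm{Av}(S_{i-1})|<D$. As $D\ge2$, the outer maximum can be dropped.

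If no write leads from $K_{i-1}$ to $q_i$, then $h=0$ in Definition 4, and so $c_i=1$.

*Part 3.* Write $v=v_{i-1}$, $r=q_i$, and $T=\mathrm{Loop}_r(S^{(c_i)})$, so that $v_i=\mathrm{Stab}(r,T)$. We first note that

$$r \text{ does not reach } q_v \text{ in } G_T.\tag{2}$$

Otherwise the move from $K_v$ to $(r,S^{(c_i)})$ would be an excursion of $v$. Stability would give $T=S_v$, and hence $r\in K_v$, contrary to Definition 4.

Assume $K_i\neq\{r\}$. We find a state $u\in K_i\setminus\{r\}$ that $r$ reaches in $G_T$.

If $K(r,T)\ne\{r\}$, any other state of $K(r,T)\subseteq K_i$ will do.

If $K(r,T)=\{r\}$, then $S_i\ne T$. So the computation of $\mathrm{Stab}(r,T)$ begins with an excursion $(r,T)\Rightarrow(u,T')$ whose result $T''$ differs from $T$. No self-loop at $r$ changes $T$, so $u\neq r$. The state $u$ reaches $r$ in $G_{T''}\subseteq G_i$, so $u\in K_i$.

By (2), $u$ does not reach $q_v$ in $G_v\subseteq G_T$. Since $u$ lies on a cycle, (N1) gives $u\notin F$. Hence $u\in U_v$. ∎

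### Proof of Lemma 7

Let $\mathrm{List}(v_0,q_j)=u_1,\dots,u_\ell$. These states lie in $U_0$ and reach $q_j$ in $G_0\subseteq G_j$. Thus

$$U_j\subseteq U_0\setminus\{u_1,\dots,u_\ell\},\tag{3}$$

which gives $|U_j|\le|U_0|-\ell$.

Each of $q_1,\dots,q_j$ lies in $U_0$ and reaches $q_j$ in $G_0$, so it occurs in the list. For $1\le i<j$, the state $q_i$ reaches $q_{i+1}$ in $G_0$. The converse fails, because $q_{i+1}\in U_i$ and $G_0\subseteq G_i$. Hence $q_1,\dots,q_j$ occur in the list in this order.

Put $\sigma_t=c_{i+1}$ if $u_t=q_i$ with $1\le i<j$, and $\sigma_t=0$ otherwise. Then $\mathrm{Follow}(v_0,q_j,c_1,\sigma)=v_j$.

Now let $j<k$. The state $q_j$ reaches $q_{j+1}$ in $G_j$, but not in $G_0$ by maximality of $j$. So $\mathrm{Av}(S_0)\subsetneq\mathrm{Av}(S_j)$.

Put $\beta=1$ if $\ell\ge2$ and $\sigma_{\ell-1}\ne0$, and $\beta=0$ otherwise. If $\beta=1$, then $j\ge2$ and $u_{\ell-1}=q_{j-1}$. We distinguish three cases.

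**Case (a): $z_\beta$ is defined.** If $\beta=0$, then $\sigma_{z_0}=\sigma_{\ell-1}=0$. If $\beta=1$, then all of $q_1,\dots,q_{j-1}$ reach $u_{\ell-1}$ in $G_0$, whereas $u_{z_1}$ does not. So $\sigma_{z_1}=0$.

**Case (b): $z_\beta$ is undefined and $|K_j|=1$.** A write from $q_j$ to $q_{j+1}$ would be an edge of $G_0$, contradicting the maximality of $j$. By Lemma 6(2), $c_{j+1}=1$.

**Case (c): $z_\beta$ is undefined and $|K_j|>1$.** Lemma 6(3) gives a state $u\ne q_j$ in $K_j\cap U_{j-1}$. It lies in $U_0\setminus U_j$. By (3), it suffices to show that $u$ is not in the list.

For $\ell=1$ this is clear. For $\ell\ge2$ the position $z_0$ is defined, so $\beta=1$. Since $z_1$ is undefined, all of $u_1,\dots,u_{\ell-1}$ reach $u_{\ell-1}=q_{j-1}$ in $G_0\subseteq G_{j-1}$. None of them is in $U_{j-1}$, so none equals $u$. Also $u\ne q_j=u_\ell$. ∎

### Proof of Lemma 8

We use induction on $k$. By Lemma 6, every index on the path lies in $[1..x-1]$. In particular, $x\ge2$.

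Take $j,\ell,\sigma$ from Lemma 7. Put $e=q_j$ and $m=n-\ell$, so that $m\ge|U_j|$. If $j=k$, the word $\tau=\sigma0^m$ is accepted in Step 2.

Let $j<k$. Then $q_{j+1}\in U_j$, so $m\ge|U_j|\ge1$. Lemma 7 gives

$$x-1\ge D+1-|\mathrm{Av}(S_j)|.$$

So the induction hypothesis applies to $v_j,\dots,v_k$ with $x-1$ in place of $x$. Lemma 6(2) also gives $c_{j+1}\le x-2$.

Let $\beta$ be the bit from Lemma 7. We define $e'\in U_j$ and words $\hat\sigma$ and $\tau'$ according to its three cases.

- **(a)** Apply the hypothesis with $m$ in place of $n$, obtaining $e'$ and $\tau'$. Let $\hat\sigma$ be $\sigma$ with the zero at position $z_\beta$ replaced by $c_{j+1}$.
- **(b)** Obtain $e'$ and $\tau'$ in the same way, and let $\hat\sigma=\sigma$.
- **(c)** Here $|U_j|\le m-1$. Apply the hypothesis with $m-1$ in place of $n$, obtaining $e'$ and a word $\tau''$ of length $m-2$. Let $\tau'=c_{j+1}\tau''$ and $\hat\sigma=\sigma$.

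In each case $\tau'\in[0..x-2]^{m-1}$. Let $i\le m$ be the rank of $e'$ in $U_j$, and put

$$\tau=\hat\sigma\ \mathrm{pack}_x(\beta,i,\tau').$$

This is a word over $[0..x-1]$ of length $\ell-1+m=n-1$.

If Decode accepts in Step 2, we are done. Otherwise Steps 3 to 6 recover $\sigma$, the node $w=v_j$, and the index $c'=c_{j+1}$. Step 7 then makes exactly the call that accepts by the induction hypothesis. ∎

### Proof of Lemma 11

The validity test only passes from nodes to their children, and it succeeds only at an accepting node. A valid candidate thus yields an accepting path, and the instance is positive by Lemma 5.

Conversely, let the instance be positive. Lemma 5 gives an accepting path $v_0,\dots,v_k$ with $v_0=\mathrm{Stab}(q,S^{\rm in})$ and $q\in I$. If $k=0$, every candidate with first component $q$ is valid.

Let $k\ge1$. Then $q\notin F$. The set $U_0$ contains neither $q$ nor a state of $F\ne\emptyset$, so $|U_0|\le L-2$. By Lemma 6(2), all indices are at most $D-1$. Take $j,\ell,\sigma$ from Lemma 7, and put $m=L-2-\ell\ge|U_j|$.

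If $j=k$, the candidate $(q,q_j,q_j,c_1\sigma0^m)$ is valid.

If $j<k$, then $|\mathrm{Av}(S_j)|\ge1$ by Lemma 7. So Lemma 8 applies to $v_j,\dots,v_k$ with $x=D$ and $n=m$. It yields $e'$ and $\tau'\in[0..D-1]^{m-1}$ such that Decode$(v_j,e',c_{j+1},D,\tau')$ accepts. The word $\tau=c_1\,\sigma\,c_{j+1}\,\tau'$ has length $\ell+m=L-2$, and $(q,q_j,e',\tau)$ is valid. ∎

### Proof of Lemma 12

We suppress factors polynomial in $L$ and $C$.

In time $O(D)$, we index the transitions by their values. In the same time, we tabulate the triples $(p,p_1,p_2)\in Q_C^3$ for which some value is written by a transition leaving $p$ and read by a transition from $p_1$ to $p_2$. With this table, computing $X\cdot a$ requires no scan of the domain and takes time $O(1)$. Consequently, $G_S$ and $\mathrm{Loop}_r(S)$ can be computed in time $O(D)$.

A round of Stab inspects at most $L^2(D+1)$ moves, each in time $O(D)$. There are at most $C+1$ rounds. So Stab, and with it any child $v[r,c]$, can be computed in time $O(D^2)$.

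The validity test makes at most $L$ calls of Decode, and hence computes $O(L^2)$ children. The remaining work consists of searches in graphs on $Q_L$ and arithmetic on numbers of $O(L\log D)$ bits. ∎

### Formal Construction and Proof of Lemma 14

We may assume $1\le n\le s$. By pushing negations to the inputs, we obtain an equivalent circuit of polynomial size whose gates are literals and binary AND and OR gates. Let $N$ be the maximum of $s$, $n+2$, and the number of these gates. Put

$$B=\lceil2\log_2N\rceil,\qquad k=\lceil n/B\rceil .$$

We split the variables into $k$ groups of size at most $B$. A word $y\in\{0,1\}^B$ can be read as an assignment to any one group, ignoring surplus bits.

The domain consists of $a^0$, the words in $\{0,1\}^B$, separators $\#_0,\dots,\#_k$, and one value for each gate.

The leader has states $q_0,\dots,q_k,q_f$, where $q_0$ is initial and $F=\{q_f\}$. Its transitions are

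- $q_i\xrightarrow{!\#_i}q_i$ for $i\in[0..k]$,
- $q_{i-1}\xrightarrow{!y}q_i$ for $i\in[1..k]$ and $y\in\{0,1\}^B$,
- $q_k\xrightarrow{?g_{\rm out}}q_f$, where $g_{\rm out}$ is the output gate.

The contributor consists of the following paths, which share only the initial state.

- For a literal $g$ over a variable of group $i$, and each $y$ that makes $g$ true as an assignment to this group, there is a path labeled $?\#_{i-1}\ ?y\ ?\#_i\ !g$.
- For $g=g_1\wedge g_2$, there is a path labeled $?g_1\ ?g_2\ !g$.
- For $g=g_1\vee g_2$, there are paths labeled $?g_1\ !g$ and $?g_2\ !g$.

*Size.* Since $N^2\le2^B\le2N^2$, the construction takes polynomial time. We have $L=k+2$, which is at most $\lceil n/\log_2s\rceil+2$ and at most $N$. Moreover, $D\le2^B+2N\le2^B(1+2/N)$. Therefore

$$D^L\le2^{B(k+2)}(1+2/N)^N\le8\cdot2^{n+3B}\le64\,N^6\,2^n .$$

*Correctness.* Let $y_1,\dots,y_k$ form a satisfying assignment. We construct a path in $\mathcal G$. The leader writes $\#_0\,y_1\,\#_1\cdots y_k\,\#_k$, and after each write the contributors take all enabled reads. Now every true literal is available. Proceeding in topological order, we make every true gate available by writing and reading the values of its true inputs. Finally, a contributor writes $g_{\rm out}$ and the leader reads it. By Lemma 1, the instance is positive.

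Conversely, consider a computation that takes the leader to $q_f$. The values written by the leader form a word in $\#_0^*\,y_1\,\#_1^*\cdots y_k\,\#_k^*$, and $y_1,\dots,y_k$ define an assignment. Only the leader writes separators and words of $\{0,1\}^B$. A contributor that reads $\#_{i-1}$, $y$, and $\#_i$ thus reads from three leader writes that occur in this order, which forces $y=y_i$.

Hence only true literals are ever written. By induction along the computation, only true gates are written. The leader reads $g_{\rm out}$, so the assignment satisfies the circuit. ∎

## B Proofs for Section 3.2

### Proof of Proposition 15

For membership, a machine guesses a candidate with $O(L\log D)$ nondeterministic steps and tests its validity in polynomial time. This is correct by Lemmas 11 and 12. Since $D$ is at most the input size, LCR$(L)$ is in W[P].

For hardness, take an instance of Weighted Circuit-SAT with $M\ge2$ inputs and parameter $k\in[1..M]$. Following [1], we build a circuit with $n=k\lceil\log_2M\rceil$ inputs, read as $k$ numbers. It checks that these numbers name distinct inputs of the given circuit. It then evaluates the given circuit with exactly those inputs set to one. The new circuit is satisfiable if and only if the given one has a satisfying assignment with $k$ ones.

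We pad the new circuit to size $s\ge2M$, so that $\log_2s\ge\lceil\log_2M\rceil$. Lemma 14 then yields, in polynomial time, an equivalent LCR instance with $L\le k+2$. This is a parameterized reduction. ∎
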